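\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\I}[1]{\mathcal I(#1)}
\newcommand{\bA}{\mathbf A}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Final State Interaction and T Violation in $\mu\to3e$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The T odd asymmetry in polarized $\mu^+\to e^+e^+e^-$ decay has a CP
conserving part due to electromagnetic rescattering. This part is calculated
in closed form at order $\alpha$, for general dipole and four-fermion
couplings and in the limit of small electron mass. It vanishes without dipole
couplings and equals $-4.7\times10^{-4}$ if they dominate. For arbitrary
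couplings it fills the interval from $-3.2\times10^{-3}$ to
$+1.3\times10^{-3}$. It is fixed by the unpolarized Dalitz distribution and
can therefore be subtracted without assuming a model.
\end{abstract}

\section{Introduction}

Rare decays of kaons and muons test physics beyond the Standard Model at
scales which colliders do not reach. Triple products of a spin and two momenta
are of special interest, since they respond to new CP violating phases. A
triple product can also be generated by final state interaction (FSI), so it
measures CP violation only after this effect has been calculated.

Three such correlations were discussed in Okada's review \cite{Okada}. For two
of them, in $K^+\to\pi^0\mu^+\nu$ and $K^+\to\mu^+\nu\gamma$, the FSI was
already known to be of order $10^{-6}$ and $10^{-3}$. The third is the T odd
asymmetry in polarized $\mu^+\to e^+e^+e^-$ decay \cite{TWZ}, which was found
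to reach about 20\% in the supersymmetric SU(5) model \cite{Okada,OOS1}. Its
general lowest order theory is given in Refs.~\cite{OOS2,KO}. It has been
studied again for the Mu3e experiment, in effective field theory \cite{BP,RTT}
and in neutrino mass models \cite{DKT}. In these analyses the asymmetry
requires a relative phase between a dipole and a vector coupling. To our
knowledge its FSI part has not been calculated. An experiment with stopped
$\mu^+$ cannot remove this part by comparison with $\mu^-$.

In this paper we obtain (1) the complete absorptive part of the
$\mu^+\to e^+e^+e^-$ amplitude at order $\alpha$, (2) the resulting T odd
distribution and its integral, and (3) the exact range of the CP conserving
asymmetry for a given ratio $Br(\mu\to e\gamma)/Br(\mu\to3e)$. The method is
the usual one based on unitarity \cite{Watson}, which has been applied for
example to radiative $\beta$ decay \cite{GH}. Besides elastic rescattering,
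the intermediate states $e^+\gamma$ and $e^+\gamma\gamma$ contribute at the
same order.

\section{T odd asymmetry in $\mu^+\to e^+e^+e^-$ decay}

We use the general Lagrangian and the sign conventions of Ref.~\cite{OOS2},
\begin{align}
\mathcal L=-\frac{4G_F}{\sqrt2}\big\{&
 m_\mu A_R\bar\mu_R\sigma^{\mu\nu}e_LF_{\mu\nu}
+m_\mu A_L\bar\mu_L\sigma^{\mu\nu}e_RF_{\mu\nu}\nonumber\\
&+g_1(\bar\mu_Re_L)(\bar e_Re_L)+g_2(\bar\mu_Le_R)(\bar e_Le_R)\nonumber\\
&+g_3(\bar\mu_R\gamma^\mu e_R)(\bar e_R\gamma_\mu e_R)
 +g_4(\bar\mu_L\gamma^\mu e_L)(\bar e_L\gamma_\mu e_L)\nonumber\\
&+g_5(\bar\mu_R\gamma^\mu e_R)(\bar e_L\gamma_\mu e_L)
 +g_6(\bar\mu_L\gamma^\mu e_L)(\bar e_R\gamma_\mu e_R)+{\rm h.c.}\big\},
\label{L}
\end{align}
and collect the dipole and vector couplings in
\[
\bA=e(A_R,A_L),\qquad \bg_+=(g_4,g_3),\qquad \bg_-=(g_6,g_5).
\]
With $L=\ln(m_\mu^2/m_e^2)$ the branching ratios are \cite{OOS2}
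\begin{align}
B_\gamma\equiv Br(\mu\to e\gamma)&=96\pi|\bA|^2/\alpha,\nonumber\\
B\equiv Br(\mu\to3e)&=\tfrac18(|g_1|^2+|g_2|^2)+2|\bg_+|^2+|\bg_-|^2
\nonumber\\
&\quad+32(L-\tfrac{11}4)|\bA|^2+8\re[\bA\cdot(2\bg_++\bg_-)^*].\label{B}
\end{align}
As in Refs.~\cite{KO,BP}, the electron mass is kept only in $L$. We set
$m_\mu=1$.

In the muon rest frame let $p_1,p_2$ be the positron momenta and $p_3$ the
electron momentum. We put $x_i=2E_i$ and $s_i=1-x_i$, so that $s_i$ is the
squared mass of the other two particles and $s_1+s_2+s_3=1$. The positrons are
ordered by $x_1\ge x_2$. Let $\vec P$ be the muon polarization, $\Omega$ its
direction relative to the momenta, and $\vec n$ the unit vector along
$\vec p_1\times\vec p_2$. The T odd part of the distribution is
\begin{equation}
\frac{dB_{\rm odd}}{dx_1dx_2d\Omega}
=\frac3{2\pi}\,\vec P\cdot\vec n\;(T_{\rm CP}+T_{\rm FSI}),\label{dB}
\end{equation}
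where $T_{\rm CP}$ is odd and $T_{\rm FSI}$ is even under complex conjugation
of all couplings. For a function $R$ on the Dalitz plot we write
\[
\widehat R=\Delta\left[\frac{R(s_1,s_2,s_3)}{s_1}
-\frac{R(s_2,s_1,s_3)}{s_2}\right],\qquad\Delta=\sqrt{s_1s_2s_3}.
\]
The known lowest order result \cite{OOS1,OOS2} is then
\begin{equation}
T_{\rm CP}=-16\im(\bA\cdot\bg_+^*)\,\widehat{s_3}
+8\im(\bA\cdot\bg_-^*)\,\widehat{s_2}.\label{TCP}
\end{equation}

Our main result is that, at order $\alpha$,
\begin{equation}
T_{\rm FSI}=-4\alpha\left[2|\bA|^2\widehat R_0
+\re(\bA\cdot\bg_+^*)\widehat R_++\re(\bA\cdot\bg_-^*)\widehat R_-\right],
\label{main}
\end{equation}
where
\begin{align}
R_0&=\frac{s_2}{s_3}(f_2-f_1)+\frac{s_3}{s_2}(2f_3-f_1-l_2),\nonumber\\
R_+&=s_3-\frac23s_2+2s_3\Big[f_3-l_2+\frac{s_1}{s_2}(f_3-f_1)\Big],
\label{R}\\
R_-&=\frac{17}6s_2+\frac23s_3+s_2\Big[f_2-l_3+\frac{s_1}{s_3}(f_2-f_1)\Big].
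\nonumber
\end{align}
Here $l_{2,3}=\ln(1+s_{2,3}/s_1)$, $f_{2,3}=f(s_{2,3}/s_1)$, $f_1=f(x_1/s_1)$
and
\begin{equation}
f(y)=\Big(1+\frac1y\Big)^2\ln(1+y)-\frac1y .
\end{equation}
This formula can be integrated with any cuts on the Dalitz plot. We derive it
in the next two sections.

\section{Rescattering amplitudes}

We treat $\mu^+$ and $e^+$ as particles and use the spinor notation of
Ref.~\cite{Dixon}:
\[
\ab{ij}[ji]=s_{ij}=2p_i\cdot p_j,\qquad [ij]=\ab{ji}^*,\qquad
[i|\gamma^\mu|j\rangle[k|\gamma_\mu|l\rangle=2[ik]\ab{lj}.
\]
The muon has momentum $p$ and spinor $\chi$. Massless QED conserves the
numbers of $e_L$ and $e_R$ separately. The sets $(A_R,g_4,g_6)$,
$(A_L,g_3,g_5)$, $g_1$ and $g_2$ therefore do not interfere. The second and
fourth sets are parity images of the first and third. Since
$\vec P\cdot\vec n$ is parity even, they obey the same formulae. We treat the
first set, writing $d=2eA_R$, $g_+=g_4$ and $g_-=g_6$, and return to $g_1$ at
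the end of this section.

\paragraph{Lowest order.}
Let positron 1, of positive helicity, end the fermion line of the muon. The
remaining pair consists of a particle $a$ with positive helicity and charge
$Q=\pm1$, and a particle $b$ with negative helicity and charge $-Q$. We put
\[
s=s_{ab},\qquad u=s_{1a},\qquad v=s_{1b},\qquad x=u+v=1-s,
\]
\begin{equation}
V=[1a]\ab{b\chi},\qquad D=\frac{[1a][a\chi]}{[ab]},\qquad
W=\frac{[1a][1\chi]}{[1b]},\qquad Y=\frac{[1a]^2[b\chi]}{[ab][1b]}.
\end{equation}
The Schouten identity and the Dirac equation $\sla p\chi=\chi$ give
\begin{equation}
Y=D-W,\qquad V=sD+vW,\qquad V-D=[1a]^2\ab{1\chi}/[ab].\label{id}
\end{equation}
With $N_Q(1;a,b)=g_QV+dD$, the tree amplitudes are
\begin{align}
M_0(1^+2^+3^-)&=N_+(1;2,3)-N_+(2;1,3)=2g_+V+d(D+W),\nonumber\\
M_0(1^+2^-3^+)&=N_-(1;3,2),\qquad M_0(1^-2^+3^+)=-N_-(2;3,1).\label{tree}
\end{align}
Superscripts denote helicities, and the normalization is
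$dB/dx_1dx_2d\Omega=(6/\pi)\sum|M|^2$.

Choose the $y$ axis along $\vec n$ and let $\vec p_i$ have the direction
$(\sin\theta_i,0,\cos\theta_i)$. All spinors can then be taken real:
\begin{equation}
\lambda_i=\sqrt{x_i}\,\big(\cos\tfrac{\theta_i}2,\ \sin\tfrac{\theta_i}2\big),
\qquad[ij]=\det(\lambda_i,\lambda_j),\qquad[i\chi]=\lambda_i\cdot\chi,
\label{real}
\end{equation}
where $\chi$ now stands for the Pauli spinor. An amplitude is a linear form in
$\chi$, and $V,D,W,Y$ are real forms.

\paragraph{Unitarity.}
To first order in $\mathcal L$, the amplitudes into out and in states obey
$M^{\rm out}=(1+i\mathcal T)M^{\rm in}$, where $1+i\mathcal T$ is the S matrix
of QED. To relative order $\alpha$ this means
\begin{equation}
M^{\rm out}=\tfrac12(M^{\rm out}+M^{\rm in})+\tfrac i2\mathcal TM_0 .
\label{unit}
\end{equation}
Time reversal, followed by a rotation by $\pi$ around $\vec n$, exchanges in
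and out states and preserves momenta and helicities. It acts on $\chi$ by
complex conjugation. In the first term of Eq.~(\ref{unit}) each coupling is
therefore multiplied by a real form, and this term does not contribute to
$T_{\rm FSI}$ at order $\alpha$.

Real photon emission does not contribute either. It is a tree process at this
order, so the CP even part of its rate is invariant under reversal of all
momenta and spins. We assume that the event selection shares this invariance,
as cuts on energies and opening angles do.

Only $\mathcal TM_0$ is thus needed. No hadronic state is lighter than the
muon. The transitions of relative order $\alpha$ are
\[
e^+e^\pm\to e^+e^\pm,\qquad e^+\gamma\to e^+e^+e^-,\qquad
\gamma\gamma\to e^+e^-,
\]
where the last two follow $\mu^+\to e^+\gamma$ and $\mu^+\to e^+\gamma\gamma$.
Each has two-body phase space $1/8\pi$. It contributes $i\alpha/2$ times the
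angular average of $\mathcal TM_0/2e^2$, which we denote by a bar. We write
\begin{equation}
\tfrac i2\mathcal TM_0=\tfrac{i\alpha}2(\Phi M_0+H),\qquad
\Phi=-\sum_{i<j}Q_iQ_j\ln\frac{s_{ij}}{m_\gamma^2},\label{H}
\end{equation}
with a small photon mass $m_\gamma$. The Coulomb phase $\Phi$ is common to all
amplitudes and drops out of the rate. The remainder $H$ is built from a
function $H_Q(1;a,b)$ just as $M_0$ is built from $N_Q$ in Eq.~(\ref{tree}).
Apart from the forward pole which produces $\Phi$, all singularities in the
following integrals are integrable.

\paragraph{Photon exchange.}
For a pair $(i,j)$ we parametrize the intermediate spinors by a rotation, as
in the calculation of anomalous dimensions in Refs.~\cite{Zwiebel,CHW}:
\[
|i']=\sqrt{1-t}\,|i]-\sqrt t\,\zeta|j],\qquad
|j']=\sqrt t\,\zeta^*|i]+\sqrt{1-t}\,|j].
\]
Here $t$ is uniform on $[0,1]$ and $\zeta$ is uniform on the unit circle. The
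exchange amplitude is $\mathcal T/2e^2=-Q_iQ_j\kappa/t$, where $\kappa=1$ for
equal and $\kappa=1-t$ for opposite helicities. For two positrons the crossed
diagram cancels the symmetry factor $1/2$. Let $N(t)$ be the average over
$\zeta$ of an amplitude $N$ with rotated spinors. After $\Phi$ is removed, the
pair contributes $-Q_iQ_jX_{ij}N$, where
\[
X_{ij}N=\int_0^1\frac{dt}t\,[\kappa N(t)-N].
\]
The averages follow by expanding the denominators in geometric series. For
example, with $\eta^2=t/(1-t)$, the average of
$(y+\eta\zeta)/(1-\eta y\zeta^*)$ is $y/(1-t)$ for $\eta|y|<1$ and zero for
$\eta|y|>1$. With the step function $\Theta$ we find
\begin{align}
(a,b):&\quad V(t)=(1-t)V,\quad D(t)=(1-t)D,\quad
W(t)=\frac{W}{1-t}\,\Theta\Big(\frac vx-t\Big),\nonumber\\
(1,a):&\quad V(t)=V,\quad D(t)=D-Y\,\Theta\Big(t-\frac s{s+v}\Big),
\label{av}\\
(1,b):&\quad V(t)=(1-t)V,\quad
D(t)=\frac D{1-t}\,\Theta\Big(\frac s{s+u}-t\Big).\nonumber
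\end{align}
The sum over the three pairs is $[X_{ab}+Q(X_{1b}-X_{1a})]N_Q$, that is
\begin{equation}
H_Q^{\rm ex}=-\tfrac32(1+Q)g_QV-\tfrac32dD
+Qd\Big[Y\ln\frac{s+v}s-D\ln\frac{s+u}s\Big].\label{ex}
\end{equation}

\paragraph{Annihilation.}
The pair $(a,b)$ can also come from the annihilation of a pair $(a',b')$, in
which $a'$ has positive helicity and either charge. In both cases
\[
\mathcal T=e^2[a|\gamma^\mu|b\rangle[b'|\gamma_\mu|a'\rangle/s=-2e^2(1-t).
\]
By Eq.~(\ref{tree}) the two decay amplitudes add up to
$(2g_++g_-)V+d(2D+W)$. The first line of Eq.~(\ref{av}) gives
\begin{equation}
H_Q^{\rm ann}=-\tfrac13(2g_++g_-)V-\tfrac23dD-d\,\frac vxW.\label{ann}
\end{equation}

\paragraph{Amplitudes with real photons.}
We take the QED vertex as $ie\gamma^\mu$. The dipole vertex for an outgoing
photon with momentum $q$ and polarization $\epsilon$ is then
$-(d/2e)[1|\sla q\sla\epsilon|\chi]$, since inserting
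$\epsilon_\mu=e[a|\gamma_\mu|b\rangle/s$ gives $dD$. For outgoing real photons
we use $\epsilon^+_\mu=\langle r|\gamma_\mu|k]/(\sqrt2\ab{rk})$ and
$\epsilon^-=(\epsilon^+)^*$. The required amplitudes are
\begin{align}
M_0(e_\ell^+\gamma_k^+)&=\frac d{\sqrt2e}[\ell k][k\chi],\label{a1}\\
M_0(e_1^+\gamma_k^+\gamma_l^-)&=d\,[1k][k\chi]\,\frac{[1|p|l\rangle}{[l1]\,x_l},
\qquad x_l=2p\cdot l,\label{a2}\\
\mathcal T(\gamma_k^+\gamma_l^-\to ab)&=2e^2Q\,\frac{[al]^2}{[bk][ka]},
\label{a3}\\
\mathcal T(e_\ell^+\gamma_k^+\to1ab)&=2\sqrt2e^3[1a]^2
\left\{\frac1{[ab][k1][\ell k]}+\frac Q{[1\ell][bk][ka]}\right\}.\label{a4}
\end{align}
The positrons $\ell$ and 1 have positive helicity.

Each term reduces to one diagram by a choice of the reference spinor $r$. In
Eq.~(\ref{a2}) the photon $l$ does not couple to the dipole. With $r=1$ it is
emitted only from the muon, where its magnetic coupling vanishes because
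$[k|\sla l\sla\epsilon^-=0$. What remains is the factor
$e\,p\cdot\epsilon^-/p\cdot l$. In Eq.~(\ref{a3}), and in the second term of
Eq.~(\ref{a4}), the choice $r=a$ makes the photon $k$ attach next to $b$. The
first term of Eq.~(\ref{a4}) is the gauge invariant Compton part, for which
$r=1$ leaves only the diagram with the propagator of momentum $p$. Photons of
equal helicity do not produce a massless pair.

\paragraph{The $e^+\gamma$ state.}
The product of Eqs.~(\ref{a1}) and (\ref{a4}) is reduced with
\begin{equation}
\frac{[k\chi]}{[bk][ka]}=\frac1{[ab]}
\left(\frac{[b\chi]}{[kb]}-\frac{[a\chi]}{[ka]}\right)\label{pf}
\end{equation}
to the two averages
\begin{equation}
\overline{\left(\frac{[k\chi]}{[k1]}\right)}=\frac{\ab{1\chi}}x,\qquad
\overline{\left(\frac{[\ell k][1i]}{[1\ell][ki]}\right)}
=\ln\Big(1-\frac{s_{1i}}{x\,x_i}\Big).\label{two}
\end{equation}
For the first, expand $|\chi]$ in $|1]$ and $\sla p|1\rangle$. The second
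component drops out in the azimuthal average around $\vec p_1$. For the
second, take $\lambda_i\propto(1,0)$, $\lambda_1\propto(1,y)$,
$\lambda_k\propto(1,z)$ and $\lambda_\ell\propto(-z^*,1)$, with the measure
$d^2z/[\pi(1+|z|^2)^2]$. The integrand is $-y(1+|z|^2)/[z(1+z^*y)]$. Its
azimuthal average is $-(1+|z|^{-2})\Theta(|zy|-1)$. The radial integral gives
$-\ln(1+|y|^2)$, which is the stated value.

Since $x_a=s+u$ and $x_b=s+v$, Eqs.~(\ref{id}) and (\ref{two}) yield
\begin{equation}
H_Q^{e\gamma}=d\Big(\frac vxW-D\Big)
+Qd\Big[Y\ln\frac{us}{x(s+v)}-D\ln\frac{vs}{x(s+u)}\Big].\label{eg}
\end{equation}

\paragraph{The $e^+\gamma\gamma$ state.}
The two helicity assignments cancel the symmetry factor of the photons. We
multiply Eqs.~(\ref{a2}) and (\ref{a3}), use $[1|p|l\rangle=[1k]\ab{kl}$, and
apply Eq.~(\ref{pf}). In the rest frame of the pair we take
\[
\lambda_1\propto(1,0),\quad\lambda_a\propto(1,w),\quad
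\lambda_b\propto(-w,1),\quad\lambda_l\propto(1,z),\quad
\lambda_k\propto(-z^*,1),
\]
with $w=\sqrt{u/v}$. The variable $\tau=|z|^2/(1+|z|^2)$ is uniform on $[0,1]$,
and $x_l=s+x\tau$. This gives $H_Q^{\gamma\gamma}=Qd(c_bY-c_aD)$ with
\[
c_a=\frac sw\,\overline{\left(\frac{(1-\tau)(z-w)^2}{x_l\,z(1+z^*w)}\right)},
\qquad
c_b=\frac s{w^2}\,
\overline{\left(\frac{(1-\tau)(z-w)^2}{x_l\,z(z^*-w)}\right)}.
\]
The azimuthal averages are again given by geometric series:
\begin{align*}
c_a&=-s\int_0^{v/x}\frac{2-\tau}{x_l}\,d\tau
+s\int_{v/x}^1\frac{(1-\tau)^2}{\tau x_l}\,d\tau,\\
c_b&=\frac{sv}u\int_0^{u/x}\frac{2-2\tau-\tau v/u}{x_l}\,d\tau
+s\int_{u/x}^1\frac{(1-\tau)^2}{\tau x_l}\,d\tau.
\end{align*}
Using $(1-\tau)^2/(\tau x_l)=1/x+1/(s\tau)-1/(sx\,x_l)$ and $u+sv=x(s+u)$, we
obtain
\begin{equation}
H_Q^{\gamma\gamma}=Qd\left\{
Y\Big[f\Big(\frac us\Big)-f\Big(\frac xs\Big)+\ln\frac xu\Big]
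+D\Big[f\Big(\frac xs\Big)-\ln\frac{x(s+v)}{vs}\Big]\right\}.\label{gg}
\end{equation}

\paragraph{The sum.}
Adding Eqs.~(\ref{ex}), (\ref{ann}), (\ref{eg}) and (\ref{gg}) gives
\begin{equation}
H_Q=-\tfrac{19}6N_Q+\tilde g_QV+Qd\,(\rho D-\sigma W),\label{sum}
\end{equation}
where
\begin{align*}
\tilde g_+&=-\tfrac12g_+-\tfrac13g_-,&\rho&=f(u/s)-\ln(1+v/s),\\
\tilde g_-&=\tfrac{17}6g_--\tfrac23g_+,&\sigma&=f(u/s)-f(x/s).
\end{align*}

Three checks are available. First, the logarithms of $x$, $u$ and $v$ cancel
between different intermediate states. The pole of $W$ at $[1b]=0$, which the
direct diagrams cannot have, is removed by $\sigma(v=0)=0$. Second, for
$s\to0$ we have $\rho\to\ln(u/v)$, while
$\Phi=-Q\ln(u/v)+\ln(s/m_\gamma^2)$. The total phase of the photon pole is
then independent of $Q$ and $u/v$, as collinear factorization requires. Third,
the last term of Eq.~(\ref{ann}) and the first term of Eq.~(\ref{eg}) belong
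to diagrams in which the dipole photon is reabsorbed on the same fermion line.
Their sum $-dD$ is a constant phase $-\alpha/2$. The same diagrams occur for
the gluonic dipole in $b\to s\ell^+\ell^-$, with coefficients
$-(\alpha_s/4\pi)F_8^{(7,9)}$ for the photon dipole and vector structures.
There $\im F_8^{(7)}=-8\pi/9$ and $\im F_8^{(9)}=0$ \cite{F8}. Removing the
charge and color factor $-4/9$ reproduces our phase.

Finally, the coupling $g_1$ gives three positive helicities and an amplitude
proportional to $S=[12][3\chi]$. Only photon exchange acts on it, and
\[
X_{12}S=0,\qquad X_{13}S=-S+[23][1\chi],\qquad X_{23}S=-S+[31][2\chi].
\]
By the Schouten identity the last two add up to $-3S$. This is an overall
phase, so the scalar couplings produce no T odd term.

\section{CP conserving asymmetry on the Dalitz plot}

For two linear forms in $\chi$, let $M\wedge M'$ be the determinant of their
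coefficients. With the density matrix $(1+\vec P\cdot\vec\sigma)/2$, the term
of $|M|^2$ proportional to $\vec P\cdot\vec n$ has the coefficient
$M\wedge M^*/2i$. Comparison with Eq.~(\ref{dB}) gives
\begin{equation}
T_{\rm CP}=-2i\sum M_0\wedge M_0^*,\qquad
T_{\rm FSI}=2\alpha\sum\re(H\wedge M_0^*),\label{wedge}
\end{equation}
where the sums run over helicities. From Eqs.~(\ref{id}) and (\ref{real}),
\begin{equation}
D\wedge W=\frac{u\Pi}{sv},\qquad D\wedge V=\frac{u\Pi}s,\qquad
V\wedge W=\frac{u\Pi}v,\qquad\Pi=[1a][ab][b1].
\end{equation}
We may take $\theta_3=0<\theta_1<\pi<\theta_2<2\pi$. Then $\Pi=-\Delta$ for an
even and $\Pi=+\Delta$ for an odd permutation of $(1,2,3)$. With these values
the first formula in Eq.~(\ref{wedge}) reproduces Eq.~(\ref{TCP}), including
its sign.

The first term of Eq.~(\ref{sum}) is an overall phase and can be omitted. For
the helicities $1^+2^-3^+$ we have $Q=-1$, $(s,u,v)=(s_1,s_2,s_3)$,
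$\rho=f_2-l_3$ and $\sigma=f_2-f_1$. The contribution to $\re(H\wedge M_0^*)$
is
\begin{equation}
-\frac{\Delta s_2}{s_1}\left\{\re(d\tilde g_-^*)
+\re(dg_-^*)\Big(\rho+\frac{s_1}{s_3}\sigma\Big)
+|d|^2\frac\sigma{s_3}\right\}.\label{c1}
\end{equation}
For $1^+2^+3^-$ the term $H_+(1;2,3)$ has $(s,u,v)=(s_1,s_3,s_2)$,
$\rho=f_3-l_2$ and $\sigma=f_3-f_1$. Its product with the full amplitude
$2g_+V+d(D+W)$ gives
\begin{equation}
-\frac{\Delta s_3}{s_1}\left\{\Big(\frac{s_1}{s_2}-1\Big)\re(d\tilde g_+^*)
+2\re(dg_+^*)\Big(\rho+\frac{s_1}{s_2}\sigma\Big)
+|d|^2\frac{\rho+\sigma}{s_2}\right\}.\label{c2}
\end{equation}
The remaining terms follow by exchanging the positrons, which reverses the
sign of $\Pi$. This produces the combination $\widehat R$, in which the factor
$s_1/s_2-1$ of Eq.~(\ref{c2}) can be replaced by $-2$. Inserting
$\tilde g_\pm$ and $d=2eA_R$, and adding the parity image, we arrive at
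Eqs.~(\ref{main}) and (\ref{R}).

Every term of Eq.~(\ref{main}) contains $\bA$. Four-fermion interactions alone
therefore give no CP conserving asymmetry at order $\alpha$, at any point of
the Dalitz plot. A single dipole coupling does give one.

The three coefficients in Eq.~(\ref{main}) can also be measured. The
unpolarized distribution, Eq.~(6) of Ref.~\cite{OOS2}, is a sum of five
functions. Two of them, $s_3x_3$ and $s_1x_1+s_2x_2$, come with squares of
four-fermion couplings. A third has poles at $s_{1,2}=0$ and comes with
$|\bA|^2$. The last two terms are
$32s_3\re(\bA\cdot\bg_+^*)$ and $8x_3\re(\bA\cdot\bg_-^*)$. The five functions
are linearly independent. Hence the unpolarized distribution determines
$T_{\rm FSI}$ completely, whether or not CP is violated.

\section{Integrated asymmetry and $\mu^+\to e^+\gamma$ decay}

Following Ref.~\cite{OOS2} we define
\begin{equation}
A_T=\frac{B(\vec P\cdot\vec n<0)-B(\vec P\cdot\vec n>0)}{|\vec P|\,B}
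=-\frac3B\int_{x_1\ge x_2}dx_1dx_2\,(T_{\rm CP}+T_{\rm FSI}).
\end{equation}
The asymmetry of Ref.~\cite{BP} is $-2A_T$. The integral converges for
massless electrons. Its integrand has inverse square root singularities at the
edges, so we expect mass corrections of order $m_e/m_\mu$ up to logarithms, as
for the lowest order term. We have not calculated them.

Regard $(\sqrt{s_1},\sqrt{s_2},\sqrt{s_3})$ as a point of an octant of the
unit sphere, with area element $do$. Then $dx_1dx_2=4\Delta\,do$, and
\[
\int_{x_1\ge x_2}dx_1dx_2\,\widehat R=4\,\I{s_2s_3R},\qquad
\I F\equiv\int F\sgn(s_2-s_1)\,do .
\]
The functional $\mathcal I$ changes sign under $s_1\leftrightarrow s_2$. The
polynomial integrals which we need are
\[
\I{s_2s_3}=\tfrac1{15},\quad\I{s_2s_3^2}=\tfrac1{35},\quad
\I{s_2^2s_3}=\tfrac4{105},\quad\I{s_1s_2^2}=\tfrac2{105}.
\]
It follows that $A_T=A_T^{\rm CP}+A_T^{\rm FSI}$, with the known term
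$A_T^{\rm CP}=\frac{64}{35B}\im[\bA\cdot(3\bg_+-2\bg_-)^*]$ and
\begin{equation}
A_T^{\rm FSI}=\frac{48\alpha}B\left[2j_0|\bA|^2+j_+\re(\bA\cdot\bg_+^*)
+j_-\re(\bA\cdot\bg_-^*)\right],\label{AT}
\end{equation}
where
\begin{align}
j_0&=\I{s_2^2f_2}-\I{s_3^2l_2}+2\,\I{s_3^2f_3}-\I{(s_2^2+s_3^2)f_1},
\nonumber\\
j_+&=\tfrac1{315}+2\,\I{x_3s_3^2f_3}-2\,\I{s_2s_3^2l_2}-2\,\I{s_1s_3^2f_1},
\label{j}\\
j_-&=\tfrac8{63}+\I{x_2s_2^2f_2}-\I{s_2^2s_3l_3}-\I{s_1s_2^2f_1}.\nonumber
\end{align}
We evaluate the ten integrals in three groups, using
\[
s_2^2f_2=x_3^2l_2-s_1s_2,\qquad s_3^2f_3=x_2^2l_3-s_1s_3,\qquad
h\equiv x_1^2f_1=-\ln s_1-s_1x_1 .
\]
Catalan's constant is denoted by $K=0.915966\ldots$.

For the terms with $l_2$, put $s_3=m^2$ and $s_1=(1-m^2)\sin^2\gamma$. Then
$do=dm\,d\gamma$ and $l_2=-\ln\sin^2\gamma$, and the integrals factorize. With
\[
\int_0^{\pi/2}\sgn(\cos2\gamma)\,l_2\,d\gamma=2K,\qquad
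\int_0^{\pi/2}|\cos2\gamma|\,l_2\,d\gamma=1+\ln2,
\]
we get
\begin{align*}
\I{s_2^2f_2}&=\tfrac{16}{15}K,&
\I{x_2s_2^2f_2}&=\tfrac1{105}(64K-24\ln2-22),\\
\I{s_3^2l_2}&=\tfrac25K,&
\I{s_2s_3^2l_2}&=\tfrac1{35}(2K+1+\ln2).
\end{align*}
The same variables give $\I h=2K+\frac1{15}$ and
$\I{s_1h}=\frac23K+\frac13\ln2-\frac{262}{315}$.

For the terms with $l_3$, put $s_2=m^2$ and $s_1=(1-m^2)\sin^2\gamma$, so that
$l_3=-\ln\sin^2\gamma$. We parametrize the line where the sign changes by
\[
s_1=s_2=1-\xi,\qquad\xi=\frac1{2\cos^2\psi},\qquad0\le\psi\le\frac\pi4 .
\]
On this line $\sin^2\gamma=\cos2\psi=1/\xi-1$ and $m\,d\gamma=-d\psi$. Define
\[
Z_k=\I{x_2^kl_3},\qquad Z'_k=\I{x_2^kl_3\cos^2\gamma},\qquad
n_k=-\int_0^{\pi/4}\xi^k\ln\cos2\psi\,d\psi .
\]
We have $n_0=\frac\pi4\ln2$, and the substitution of $\tan\psi$ gives
\[
n_1=\tfrac14(\pi-2\ln2),\qquad n_2=\tfrac1{12}(\pi-4\ln2+4),\qquad
n_3=\tfrac1{30}(\pi-7\ln2+11).
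\]
Integrating over $m$ first gives $Z_0=\frac\pi2\ln2$ and
$Z'_0=\frac\pi4+1-\ln2$. For $k\ge1$, integration by parts in $m$ gives
\[
(2k+1)Z_k=2kZ_{k-1}-2n_k,\qquad(2k+1)Z'_k=2kZ'_{k-1}-4n_k+2n_{k-1}.
\]
Therefore
\begin{align*}
\I{s_3^2f_3}&=Z_2+\tfrac1{15}=\tfrac1{30}(8\pi\ln2-5\pi+12\ln2-2),\\
\I{x_3s_3^2f_3}&=Z_2-Z'_3+\tfrac4{105}
=\tfrac1{105}(16\pi\ln2-9\pi+32\ln2-22),\\
\I{s_2^2s_3l_3}&=Z'_1-2Z'_2+Z'_3=\tfrac1{210}(3\pi\ln2-10\pi-8\ln2+52).
\end{align*}

For the terms with $f_1$, put $s_1=m^2$ and $s_2=x_1\cos^2\beta$. Then
$s_{2,3}^2/x_1^2=(3\pm4\cos2\beta+\cos4\beta)/8$. On the line $s_1=s_2$ we
have $\cos2\beta=2/\xi-3$ and $\sin2\beta\,dm=-2(2\xi-1)d\psi$. For any
function $F(s_1)$ the $\beta$ integral thus gives
\begin{align*}
\I{F\cos2\beta}&=2\int_0^{\pi/4}(2\xi-1)\,F(1-\xi)\,d\psi,\\
\I{F\cos4\beta}&=2\int_0^{\pi/4}(7-6\xi-2/\xi)\,F(1-\xi)\,d\psi .
\end{align*}
For $k=-1,0,1,2$ the integrals $-\int_0^{\pi/4}\xi^k\ln(1-\xi)\,d\psi$ are
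\[
K+\tfrac\pi4-\tfrac12\ln2,\qquad K,\qquad1-\tfrac12\ln2,\qquad
\tfrac{13}{18}-\tfrac13\ln2 .
\]
They lead to
\begin{gather*}
\I{h\cos4\beta}=10K+8\ln2-\tfrac{227}{15},\qquad
\I{s_1h\cos2\beta}=-2K-\tfrac53\ln2+\tfrac{974}{315},\\
\I{s_1h\cos4\beta}=14K+11\ln2-\tfrac{430}{21},
\end{gather*}
and hence to
\begin{gather*}
\I{(s_2^2+s_3^2)f_1}=4K+2\ln2-\tfrac{56}{15},\qquad
\I{s_1s_2^2f_1}=K+\tfrac23\ln2-\tfrac{167}{126},\\
\I{s_1s_3^2f_1}=3K+\tfrac73\ln2-\tfrac{2783}{630}.
\end{gather*}

Substituting the three groups into Eq.~(\ref{j}), we find
\begin{align}
j_0&=\tfrac1{15}(8\pi\ln2-5\pi-50K-18\ln2+54)\simeq-0.17081,\nonumber\\
j_+&=\tfrac1{105}(32\pi\ln2-18\pi-642K-432\ln2+878)\simeq0.03471,
\label{jval}\\
j_-&=\tfrac1{210}(-3\pi\ln2+10\pi-82K-180\ln2+209)\simeq0.16194.\nonumber
\end{align}

If only dipole couplings are present, Eqs.~(\ref{B}) and (\ref{AT}) give a
prediction without free parameters,
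\begin{equation}
A_T^{\rm FSI}=\frac{3\alpha j_0}{L-11/4}\simeq-4.7\times10^{-4}.
\label{dip}
\end{equation}
For comparison, the CP violating asymmetry was found to be below $10^{-4}$ in
the supersymmetric SO(10) model \cite{OOS2}. It is typically below $10^{-3}$
in the model with right-handed neutrinos and real soft terms \cite{OOS1}.
Those analyses use the cut $s_1>0.02$, so only orders of magnitude can be
compared. They indicate that rescattering can compete with the CP violating
term in such models, or exceed it.

We now allow arbitrary couplings. With $\bg'_\pm=\bg_\pm+4\bA$ and
$N=32(L-17/4)\simeq205.22$, Eq.~(\ref{B}) becomes a sum of squares,
\[
B=N|\bA|^2+2|\bg'_+|^2+|\bg'_-|^2+\tfrac18(|g_1|^2+|g_2|^2).
\]
The share of the first term is measurable and lies between 0 and 1:
\begin{equation}
r\equiv\frac{N|\bA|^2}B=\frac\alpha{3\pi}\Big(L-\frac{17}4\Big)
\frac{B_\gamma}B\simeq\frac{B_\gamma}{201\,B}.
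\end{equation}
The bracket in Eq.~(\ref{AT}) equals
\[
(2j_0-4j_+-4j_-)|\bA|^2+\re[\bA\cdot(j_+\bg'_++j_-\bg'_-)^*].
\]
Since $2|\bg'_+|^2+|\bg'_-|^2\le(1-r)B$, the Cauchy--Schwarz inequality gives
\begin{equation}
\left|A_T^{\rm FSI}-\alpha\,c_0\,r\right|\le\alpha\,c_1\sqrt{r(1-r)},
\label{band}
\end{equation}
where
\[
c_0=\frac{96(j_0-2j_+-2j_-)}N\simeq-0.2639,\qquad
c_1=48\sqrt{\frac{j_+^2/2+j_-^2}N}\simeq0.5488 .
\]
For $r>0$ equality holds when $g_1=g_2=0$, $\bg'_+=\omega j_+\bA/2$ and
$\bg'_-=\omega j_-\bA$, with $\omega$ real and of either sign. Both edges of
the band are thus reached by real couplings, and the values between them are
reached by continuity. The extrema over $r$ are
$\frac\alpha2\big(c_0\pm\sqrt{c_0^2+c_1^2}\big)$, that is
\begin{equation}
-3.2\times10^{-3}\le A_T^{\rm FSI}\le1.3\times10^{-3}.\label{range}
\end{equation}

\section{Conclusions}

We have calculated the CP conserving part of the T odd asymmetry in polarized
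$\mu^+\to e^+e^+e^-$ decay: (1) the absorptive amplitude, Eq.~(\ref{sum}),
(2) the distribution and its integral, Eqs.~(\ref{main}), (\ref{AT}) and
(\ref{jval}), and (3) the range allowed by the two branching ratios,
Eq.~(\ref{band}). The results hold at order $\alpha$ for the general
Lagrangian (\ref{L}), with the electron mass neglected except in the logarithm
of the total rate. Corrections of relative order $\alpha$ to the CP violating
term are not included; they vanish when CP is conserved.

A nonzero asymmetry does not by itself imply CP violation, because a real
dipole coupling already gives $-4.7\times10^{-4}$. To this accuracy, an
asymmetry outside the interval (\ref{range}) does imply it. The values of
10--20\% possible in the SU(5) model are far outside this interval. For
smaller asymmetries the rescattering term can be determined from the
unpolarized Dalitz distribution and subtracted.

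\end{document}
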